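\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\centering\normalfont\large\scshape}{\S\thesection.}{0.55em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Layers}[2]{\binom{[#1]}{#2}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }
\DeclareMathOperator{\lcm}{lcm}

\title{Sharp Thresholds for Non-Uniform Baranyai Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

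\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finite set of positive integers with largest element $k\ge2$, and let $\Layers nL$ be the hypergraph of all subsets of $[n]$ whose size belongs to $L$. Gao and Li proved that, if $k-1\in L$ and $q\ge2k^2$, then a gcd-peeling algorithm decides whether $\Layers{qk-1}L$ is $1$-factorable. We find, for every $k\ge7$, the least bound that can replace $2k^2$. It equals $k-O(k^{3/4+o(1)})$, and for $k\ge12$ it is at most $k+1-2\sqrt{k-1}$, with equality infinitely often. This follows from a classification of all $1$-factorable $\Layers nL$ with $n$ above an explicit bound close to $k^2/2$. The conditions in the classification are necessary for every $n>2k$. As a further consequence, the dichotomy conjectured by He, Huang, and Ma holds for $n>k(k-2)$ when $k\ge5$, and this bound is optimal. Finally, deciding $1$-factorability is NP-hard in the range $n\ge k^{2-\varepsilon}$, for every fixed $\varepsilon>0$.
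\end{abstract}

\section{Introduction}

A \emph{$1$-factor} of a hypergraph is a set of edges that partitions the vertex set. The hypergraph is \emph{$1$-factorable} if its edge set is a disjoint union of $1$-factors. Baranyai \cite{Baranyai} proved that the $k$-subsets of $[n]=\{1,\dots,n\}$ form a $1$-factorable hypergraph exactly when $k\mid n$.

Throughout, $L$ is a finite set of positive integers with $k:=\max L\ge2$, and
\[
 \Layers nL:=\bigcup_{\ell\in L}\binom{[n]}{\ell}.
\]
After work of Berge and Johnson \cite{BJ}, Brouwer and Tijdeman \cite{BT} decided the $1$-factorability of $\Layers nL$ for $L=[k]$ and for several other families. He, Huang, and Ma \cite[Theorems~4.1--4.3]{HHM} considered arbitrary $L$ and large $n$. They showed that $k\mid n$ is then sufficient, and that the only other possibility is $n\equiv-1\pmod k$ with $k-1\in L$. They conjectured that in this second class the answer is eventually independent of $n$ \cite[Conjecture~4.4]{HHM}. Gao and Li \cite{GL} proved the conjecture by means of the following procedure.

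\begin{definition}[The gcd-peeling algorithm \cite{GL}]
Let $M\subseteq[k-2]$, and start from the state $(R,C,m)=(M,\varnothing,k)$. If $R=\varnothing$ or $\gcd(m,\max R)=1$, \emph{accept}. Otherwise let $c=\max R$. If $c-1\notin R$, \emph{reject}. If $c-1\in R$, continue from the state $(R\setminus\{c-1,c\},\,C\cup\{c\},\,\gcd(m,c))$.
\end{definition}

\begin{theorem}[Gao--Li \cite{GL}]\label{thm:GL}
Suppose that $k-1\in L$ and $q\ge2k^2$. Then $\Layers{qk-1}L$ is $1$-factorable if and only if the algorithm accepts $L\setminus\{k-1,k\}$.
\end{theorem}

This requires $n\ge2k^3-1$. To find the true threshold, we classify the $1$-factorable hypergraphs in a range that extends below it. Write $\langle h,k\rangle$ for the set of nonnegative integer combinations of $h$ and $k$.

\begin{definition}\label{def:adm}
The pair $(n,L)$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
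\item[(A)] $k\mid n$, and either $L=\{k\}$ or the level $h=\max(L\setminus\{k\})$ satisfies
\[
 \lcm(h,k)\le n\qquad\text{or}\qquad \bigl(h\mid n+1\ \text{ and }\ h-1\in L\bigr).
\]
\item[(B)] $k\mid n+1$, $k-1\in L$, and the algorithm accepts $M=L\setminus\{k-1,k\}$. In addition, if $M\ne\varnothing$ and $h=\max M$ is coprime to $k$, then $n\in\langle h,k\rangle$.
\end{enumerate}
\end{definition}

Put
\[
 \kappa(k):=
 \begin{cases}
 3&\text{if }k\le6,\\
 4&\text{if }k=8,\\
 (k+1)/2&\text{if $k\ge7$ is odd},\\
 k/2-1&\text{if $k\ge10$ is even}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Let $k=\max L\ge2$.
\begin{enumerate}
\item[(i)] If $n\ge\kappa(k)k-1$ and $(n,L)$ is admissible, then $\Layers nL$ is $1$-factorable.
\item[(ii)] If $n>2k$ and $\Layers nL$ is $1$-factorable, then $(n,L)$ is admissible.
\item[(iii)] For every $k\ge7$, statement {\rm(i)} becomes false if $\kappa(k)$ is replaced by $\kappa(k)-1$.
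\end{enumerate}
\end{theorem}

For $h$ coprime to $k$, let $t(h)$ be the least positive integer $t$ with $tk\equiv1\pmod h$. Then $qk-1\in\langle h,k\rangle$ if and only if $q\ge t(h)$. Define
\[
 Q(k):=\max\Bigl(\{\kappa(k)\}\cup\{t(h):1\le h\le k-2,\ \gcd(h,k)=1\}\Bigr).
\]

\begin{corollary}\label{cor:Q}
Theorem~\ref{thm:GL} holds for every $q\ge Q(k)$. For every $k\ge7$, it fails for some $L$ when $q=Q(k)-1$. For $k\ge12$,
\[
 k-k^{3/4+o(1)}\le Q(k)\le k+1-2\sqrt{k-1},
\]
and the upper bound is attained whenever $k-1$ is a square.
\end{corollary}

For example, $Q(101)=82$, whereas Theorem~\ref{thm:GL} asks for $q\ge20402$. We also obtain the exact point from which the dichotomy of He, Huang, and Ma holds for all $L$ with a given maximum.

\begin{corollary}\label{cor:HHM}
Let $n>\max\{2k,\,k(k-2)\}$. Then $\Layers nL$ is $1$-factorable if and only if either $k\mid n$, or $k\mid n+1$, $k-1\in L$, and the algorithm accepts $L\setminus\{k-1,k\}$. For every $k\ge5$, this fails for $n=k(k-2)$ and $L=\{k-1,k\}$.
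\end{corollary}

For $2k<n<\kappa(k)k-1$, Theorem~\ref{thm:main} gives only necessary conditions, and we do not classify this range. Admissibility can be tested in polynomial time. Our last result shows that, unless $\mathrm P=\mathrm{NP}$, no criterion with this property reaches down to a smaller power of $k$.

\begin{theorem}\label{thm:hard}
Fix $\varepsilon>0$. Given $n$ and the elements of $L$ in binary, it is NP-hard to decide whether $\Layers nL$ is $1$-factorable, even when $k\mid n$ and $n\ge k^{2-\varepsilon}$.
\end{theorem}

Theorem~\ref{thm:main} agrees, in its range, with the classification for $L=[k]$ in \cite[Theorem~1]{BT} and \cite{HHM}. As noted in \cite{GL}, the case in which peeling exhausts $M$ and the parity case $k-2\in L$ go back to \cite[Theorems~8a and~11]{BT}. The restriction to two residue classes is known from \cite{HHM}; we include a short proof valid for all $L$ and $n>2k$. From \cite{GL} we take the bridge and terminal patterns and the zero-sum decomposition used in Proposition~\ref{prop:noncoprime} and in the first case of Proposition~\ref{prop:coprime}, as well as the count that excludes rejected sets.

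The main difficulty is that for $q<k$ a zero-sum block can be too heavy to fit in one factor. When the top level of $M$ shares a divisor with $k$, we shorten the blocks by forming them in two stages. When it is coprime to $k$, we use factors with several $(k-1)$-edges and compensate with extra factors that have none. When it divides $n$, there is no room to spare, and we balance each lower level exactly with two types. Section~\ref{sec:2} collects the tools, and Section~\ref{sec:3} contains the proofs.

\section{Preliminaries}\label{sec:2}

We assume $n\ge2k$ from now on, and put $[a]=\varnothing$ for $a\le0$.

\subsection{Types and counting identities}

We write $(a^x,b^y,\dots)$ for the multiset with $x$ entries $a$, $y$ entries $b$, and so on. Its \emph{weight} is the sum of its entries. A \emph{type} is a multiset of weight $n$ with entries in $L$. Families of multisets may have repeated members. Put
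\[
 H_i:=\binom ni,\qquad D_i:=\binom{n-1}{i-1},\qquad S_X:=\sum_{i\in X}D_i,\qquad \Delta_a:=S_{[a-1]}.
\]

\begin{theorem}[{Type realization \cite[p.~242]{BT}, \cite[Theorem~2.2]{HHM}}]\label{thm:real}
$\Layers nL$ is $1$-factorable if and only if there is a family of types in which each $i\in L$ occurs exactly $H_i$ times.
\end{theorem}

Every vertex has degree $S_L$, so a $1$-factorization has $S_L$ factors. We have
\[
 iH_i=nD_i,\qquad H_i=D_i+D_{i+1},\qquad \frac{D_{a-1}}{D_a}=\frac{a-1}{n-a+1},
\]
and both $D_i$ and $H_i$ increase for $1\le i\le k$.

\begin{lemma}\label{lem:count}
Let $1\le a\le k$.
\begin{enumerate}
\item $\Delta_a\le\frac{a-1}{n-2a+2}D_a$.
\item If $X\subseteq[a-2]$, then $\sum_{i\in X}H_i\le S_X+\Delta_a$.
\item If $X\subseteq[a-1]$, then $\sum_{i\in X}H_i<2S_X+D_a$.
\item If $n\ge3a-2$, then $\Delta_a<D_a$ and $\sum_{i<a}H_i<3D_a$.
\end{enumerate}
\end{lemma}

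\begin{proof}
The ratio $D_{i-1}/D_i$ increases with $i$, so (1) follows by comparison with a geometric series. Part (2) follows from $H_i-D_i=D_{i+1}$. For (3), the nonnegative terms $H_i-2D_i=D_{i+1}-D_i$ sum over $[a-1]$ to $D_a-1$. Part (4) follows from (1) and from (3) with $X=[a-1]$.
\end{proof}

\subsection{Patterns}

A \emph{pattern} is a nonempty multiset with entries in $[k-1]$ whose weight is at most $n$ and is congruent to $n$ modulo $k$. Given the congruence, it suffices to check that the weight is less than $n+k$. Adding entries $k$ completes a pattern to a multiset of weight $n$.

Suppose that $n\equiv-1\pmod k$. The \emph{defect} of a pattern is $1$ minus the number of its entries equal to $k-1$. It may be negative. Reducing the weight modulo $k$ shows that
\begin{equation}\label{eq:defect}
 \text{the entries other than $k-1$ sum to minus the defect, modulo $k$.}
\end{equation}
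Call a set $X\subseteq[k-2]$ \emph{balanced} if there is a family of patterns with entries in $X\cup\{k-1\}$, each having an entry in $X$, in which every $i\in X$ occurs $H_i$ times and the total defect is $S_X$. The empty set is balanced, and so is a disjoint union of balanced sets. Since $\sum_{i\in X}iH_i=nS_X\equiv-S_X\pmod k$, \eqref{eq:defect} has the following consequence. If a family with entries in $X\cup\{k-1\}$ has total defect $S_X-\delta$ and uses each $i\in X$ exactly $H_i-r_i$ times, then
\begin{equation}\label{eq:unused}
 \sum_{i\in X}ir_i\equiv-\delta\pmod k.
\end{equation}

\begin{lemma}\label{lem:complete}
$\Layers nL$ is $1$-factorable in each of the following cases.
\begin{enumerate}
\item $k\mid n$, and some family of patterns with entries in $L\setminus\{k\}$ contains each $i\in L\setminus\{k\}$ exactly $H_i$ times.
\item $n=qk-1$ with $q\ge3$, $k-1\in L$, and $M=L\setminus\{k-1,k\}$ is balanced.
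\end{enumerate}
\end{lemma}

\begin{proof}
Complete the $N$ given patterns to types. In case (1), each pattern has at least two entries, so $N<S_L$ by Lemma~\ref{lem:count}(3). Add $S_L-N$ copies of $(k^{n/k})$.

In case (2), $N\le\sum_{i\in M}H_i\le S_M+\Delta_k<S_L$, and $k-1$ occurs $N-S_M$ times. Add $S_L-N$ copies of $(k-1,k^{q-1})$. Then $k-1$ occurs $S_L-S_M=H_{k-1}$ times.

In both cases the total weight is $nS_L=\sum_{i\in L}iH_i$, and every $i\in L\setminus\{k\}$ occurs $H_i$ times. Hence $k$ occurs $H_k$ times, and Theorem~\ref{thm:real} applies.
\end{proof}

\subsection{Congruences and zero-sum blocks}

\begin{lemma}\label{lem:zero}
In a cyclic group of order $g$, every multiset with sum zero splits into nonempty zero-sum blocks of at most $g$ entries. If a set $A$ generates the group, then every element is a sum of at most $g-1$ members of $A$, with repetition allowed.
\end{lemma}

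\begin{proof}
Any $g$ entries contain a nonempty zero-sum block, because two of their $g+1$ partial sums coincide. Removing blocks repeatedly gives the first claim. A shortest representation contains no such block, which gives the second.
\end{proof}

We use two elementary inequalities:
\begin{align}
 2(j+x)&\le jv+x+1&&(v\ge2,\ j\ge1,\ 0\le x<v),\label{eq:div}\\
 g+k/g-1&\le k/2+1&&(2\le g\le k/2).\label{eq:conv}
\end{align}
The next lemma is a modular relative of Lewin's bound for the Frobenius number of three integers \cite{Lewin}.

\begin{lemma}\label{lem:two}
Let $\gcd(h,k)=1$ and $\ell\not\equiv0,h\pmod k$. Every residue modulo $k$ has the form $j\ell+xh$ with integers $j,x\ge0$ and $j+x\le k/2$.
\end{lemma}

\begin{proof}
After dividing by $h$, we must represent $z\in\{0,\dots,k-1\}$ as $ju+x$, where $2\le u\le k-1$. If $z\le k/2$, take $j=0$. If $z\ge u$, divide $z$ by $u$ with remainder and apply \eqref{eq:div}. If $k/2<z<u$, put
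\[
 v=k-u,\qquad j=\lceil(k-z)/v\rceil\ge2,\qquad x=jv-(k-z)<v.
\]
Then $ju+x\equiv z$, and $j+x\le(j-1)+v\le(j-1)v+1\le k-z<k/2$.
\end{proof}

The following lemma handles both residue classes when one level divides $n$ and another divides $n+1$.

\begin{lemma}\label{lem:pair}
Let $f,p,p-1,\ell$ be distinct positive integers with $\ell<p$, $f\mid n$, $p\mid n+1$, and $s:=(n+1)/p\ge f/2+1$. If $\ell\equiv p\pmod f$, assume also that $f\ell\le n$. Then there is a family of multisets of weight $n$ with entries in $\{f,p,p-1,\ell\}$ such that
\begin{enumerate}
\item each member contains $\ell$, and contains $p-1$ at most once;
\item in total, $\ell$ occurs $H_\ell$ times, and $p$ occurs $s-1$ times as often as $p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\gcd(f,p)=1$, we may choose $0\le u<f$ with $up\equiv-\ell\pmod f$. Since $f\mid nD_\ell=\ell H_\ell$, we have $f\mid uH_\ell$. To a pair $(j,\theta)$ with $j\ge1$ and $\theta\equiv ju\pmod f$, attach the multiset
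\[
 (\ell^j,p^\theta)\quad\text{if }0\le\theta\le s-j,\qquad\qquad
 (\ell^j,\,p-1,\,p^{s-1+\theta})\quad\text{if }1-s\le\theta\le-j.
\]
Its weight is a multiple of $f$ and is at most $n$, so entries $f$ complete it to weight $n$. Call these pairs \emph{available}. If $\ell\equiv p\pmod f$, we also call $(f,0)$ available and attach $(\ell^f)$ to it. In each case $\theta$ is the number of entries $p$ minus $s-1$ times the number of entries $p-1$.

If $u=0$, take $H_\ell$ copies of $(1,0)$. Otherwise it suffices to find available pairs $(1,\theta)$ and $(j,\theta')$ with
\[
 \theta\theta'\le0,\qquad j|\theta|+|\theta'|=f.
\]
Indeed, $|\theta'|H_\ell/f$ and $|\theta|H_\ell/f$ are then integers, and with these multiplicities the two pairs sum to $(H_\ell,0)$. Put $v=f-u$, and note that $\min\{u,v\}\le s-1$.

Suppose that $u\le v$, so $(1,u)$ is available. Let $j\ge1$ be least with $f-ju\le s-1$. If $j=1$, then $(1,u-f)$ is available. If $j\ge2$, then $(j-1)u\le f-s$, and therefore
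\[
 j+u\le(j-1)u+2\le f-s+2\le s.
\]
Thus $f-ju\ge s-u\ge j$, and $(j,ju-f)$ is available.

Suppose that $v<u$, so $(1,-v)$ is available. Write $f=jv+x$ with $0\le x<v$. If $v\ge2$, then $j+x\le(f+1)/2\le s$ by \eqref{eq:div}. If $v=1$, then $\ell\equiv p\pmod f$ and $(j,x)=(f,0)$. In both cases $(j,x)$ is available.
\end{proof}

\subsection{Peeling invariants}

For a state $(R,C,m)$ of the algorithm, put $B=\{c-1:c\in C\}$. Induction on the number of steps shows that $R,B,C$ partition the input, that $m=\gcd(\{k\}\cup C)\ge2$, and that $R\subseteq[c-2]$ for every $c\in C$. Since $H_{c-1}=D_{c-1}+D_c$, we also have
\begin{equation}\label{eq:bridge}
 \sum_{i\in B}H_i=S_{B\cup C}.
\end{equation}

\section{Proof of the classification}\label{sec:3}

In Sections~\ref{sec:zero} and~\ref{sec:minus} we assume that $n\in\{qk-1,qk\}$ and $q\ge\kappa(k)$. Then
\begin{equation}\label{eq:range}
 q\ge3,\qquad k\le2q+2,\qquad n\ge k^2/2-k-1.
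\end{equation}
Moreover, $k\le2q-1$ if $k$ is odd, and $q\ge4$ if $k\ge7$. It follows that $n\ge4k-7$, and hence
\begin{equation}\label{eq:third}
 D_{a-1}\le D_a/3\quad(2\le a\le k-1),\qquad \Delta_a\le D_a/2\quad(1\le a\le k-1).
\end{equation}

\begin{lemma}\label{lem:cap}
Let $h\le k-1$ and $X\subseteq[h-1]$. Consider $N$ multisets in which each $i\in X$ occurs at most $H_i$ times in total. Suppose that each of them has an entry in $X\setminus\{h-1\}$ or at least two entries in $X$. Then $N\le S_X+\frac56D_h$.
\end{lemma}

\begin{proof}
We may assume $h\ge2$. At most $\sum_{i\in X\setminus\{h-1\}}H_i$ members have an entry in $X\setminus\{h-1\}$. Other members exist only if $h-1\in X$, and there are at most $H_{h-1}/2$ of them. By Lemma~\ref{lem:count}(2) and \eqref{eq:third},
\[
 N-S_X\le\Delta_h+\tfrac12(D_h-D_{h-1})=\tfrac12D_h+\tfrac12D_{h-1}+\Delta_{h-1}\le\tfrac56D_h.\qedhere
\]
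\end{proof}

\subsection{Condition (A) implies factorability}\label{sec:zero}

\begin{theorem}\label{thm:A}
If $n=qk$ with $q\ge\kappa(k)$ and condition {\rm(A)} holds, then $\Layers nL$ is $1$-factorable.
\end{theorem}

\begin{proof}
We construct the patterns required by Lemma~\ref{lem:complete}(1). None are needed if $L=\{k\}$. Otherwise put $h=\max(L\setminus\{k\})$, $g=\gcd(h,k)$, and $X=L\setminus\{h,k\}$.

\step{The case $\lcm(h,k)\le n$ and $g=1$}
The entries to be placed have total weight $nS_{L\setminus\{k\}}$. Split them into zero-sum blocks modulo $k$ by Lemma~\ref{lem:zero}. Each block has weight at most $kh\le n$, so it is a pattern.

\step{The case $\lcm(h,k)\le n$ and $g\ge2$}
Take $H_i$ copies of each $i\in X$, and split them into $N$ zero-sum blocks modulo $g$, each with at most $g$ entries. Add at most $k/g-1$ entries $h$ to each block to make its weight divisible by $k$. Since $h\le k-2$, \eqref{eq:conv} and \eqref{eq:range} bound the resulting weight by $(k/2+1)(k-2)<n+k$. Thus we obtain patterns.

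No block is the single entry $h-1$, so $N\le S_X+D_h$ by Lemma~\ref{lem:cap}. The entries $h$ used so far therefore have weight at most $nN-nS_X\le hH_h$. The unused copies of $h$ have weight divisible by $k$, so they split into patterns $(h^{k/g})$ of weight $\lcm(h,k)$.

\step{The case $h\mid n+1$ and $h-1\in L$}
Put $s=(n+1)/h$. Then $s\ge q+1\ge k/2$. If $k$ is odd, then $q>k/2$. If $k$ is even, then $s\ne k/2$, because $s\ge4$ is coprime to $k$. So $s\ge k/2+1$ in both cases.

Apply Lemma~\ref{lem:pair} with $f=k$ and $p=h$ to every $\ell\in L\cap[h-2]$, noting that $\ell\not\equiv h\pmod k$. Delete the entries $k$ to obtain patterns. The number of entries $h-1$ used is at most
\[
 \sum_{\ell\le h-2}H_\ell<3D_{h-1}\le D_h\le H_{h-1}.
\]
Place each unused $h-1$ in a pattern $(h-1,h^{s-1})$. Then $h$ occurs $(s-1)H_{h-1}=H_h$ times, as required.
\end{proof}

\subsection{Condition (B) implies factorability}\label{sec:minus}

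Here $n=qk-1$. We show that $M$ is balanced, distinguishing three cases according to its largest element.

\begin{proposition}\label{prop:noncoprime}
Let $X\subseteq[k-2]$ be nonempty and accepted, and suppose that $c_0=\max X$ is not coprime to $k$. Unless $c_0=k-2=2q$, the set $X$ is balanced.
\end{proposition}

\begin{proof}
Let $(R,C,m)$ be the final state, so $c_0\in C$. We have $c_0\le k-m$, and hence $c_0/m\le k/m-1\le q$. Equality throughout would force $m=2$ and $c_0=k-2=2q$. Therefore
\begin{equation}\label{eq:c0}
 c_0\le m(q-1).
\end{equation}

\step{Bridge patterns}
For $c\in C$, put $g_c=\gcd(c,k)\ge m$, so that $c/g_c\le q-1$. Take $H_{c-1}$ copies of the pattern $(c-1,c^{k/g_c-1})$, of weight $kc/g_c-1$. By \eqref{eq:bridge}, these patterns have total defect $S_{B\cup C}$. Since $cH_c=(n-c+1)H_{c-1}$, the unused copies of $c$ have weight
\begin{equation}\label{eq:spare}
 k(q-c/g_c)H_{c-1}\ge kH_{c-1}.
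\end{equation}
If $R=\varnothing$, go to the last step. Otherwise put $h=\max R$, so $h\le c_0-2$ and $\gcd(h,m)=1$.

\step{Short multisets}
A multiset with at most $m$ entries from $R$ and at most $k/m-1$ entries from $C$ has weight at most $W=(m+k/m-1)c_0-2m$. We claim that $W<qk$. If $m=2$, then $W=kc_0/2+c_0-4<qk$ by \eqref{eq:c0}. If $m=3$, then $W\le k^2/3+k-12$. If $m\ge4$, then $W\le(k/2+1)(k-4)$ by \eqref{eq:conv}. Both of these bounds are less than $k^2/2-k\le qk$.

By Lemma~\ref{lem:zero}, every multiple of $m$ is congruent modulo $k$ to a sum of at most $k/m-1$ members of $C$.

\step{Placing the levels in $R$}
Choose $\beta\in[m-1]$ with $\beta h\equiv-1\pmod m$. Add at most $k/m-1$ entries from $C$ to $(h^\beta)$ to make the weight congruent to $-1$ modulo $k$. The result is a pattern of defect $1$, and we take $S_R$ copies of it. There are enough entries $h$, since
\[
 \beta hS_R\le(m-1)(k-m-2)\cdot\tfrac32D_h\le\tfrac38(k-3)^2D_h\le nD_h=hH_h.
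\]
The unused entries from $R$ have weight $(n-\beta h)S_R\equiv0\pmod m$. Split them into zero-sum blocks modulo $m$, each with at most $m$ entries. Add at most $k/m-1$ entries from $C$ to each block to make its weight divisible by $k$. This weight is at most $(q-1)k$, so adding one entry $k-1$ gives a pattern of defect $0$.

\step{Capacity}
Fix $c\in C$. The previous step creates at most $\sum_{i\in R}H_i\le S_R+\Delta_c$ patterns, and their entries from $R$ have weight $nS_R$. So the entries $c$ in them have weight at most $n\Delta_c$. Here $3\le c\le k-2$, and \eqref{eq:range} gives $(k-3)(k-4)\le3(n-2k+8)$. Lemma~\ref{lem:count}(1) now yields
\[
 \frac{\Delta_c}{D_{c-1}}\le1+\frac{k-4}{n-2k+8}\le1+\frac3{c-1}\le\frac k{c-1}.
\]
Thus $n\Delta_c\le kH_{c-1}$. By \eqref{eq:spare}, at most $H_c$ copies of $c$ have been used.

\step{Residual blocks}
The total defect is now $S_X$, and all unused entries lie in $C$. By \eqref{eq:unused}, they sum to zero in the subgroup of $\Z/k\Z$ of order $k/m$. Split them into zero-sum blocks of at most $k/m$ entries. Each block has weight at most $kc_0/m\le(q-1)k$, and becomes a pattern of defect $0$ when we add one entry $k-1$.
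\end{proof}

Next let $h\le k-2$ be coprime to $k$. Put $t=t(h)$ and $b=(tk-1)/h$. Then $t\le\max\{1,h-1\}$. The pattern candidate $(h^b)$ has weight $tk-1$, and the integer $b$ is coprime to $k$ and satisfies $2\le b\le k-1$.

\begin{lemma}\label{lem:short}
Suppose that $t\le q-1$.
\begin{enumerate}
\item Let $\ell\in[k-1]$ and $0\le z\le k$ satisfy $\ell+zh\equiv-1\pmod k$. Write $z=yb+x$ with $0\le x<b$. Then $(\ell,(k-1)^y,h^x)$ is a pattern.
\item Let $\delta\ge0$, $r\ge b\delta$, and $r\equiv b\delta\pmod k$. Then $r$ entries $h$ can be distributed among patterns with entries in $\{h,k-1\}$, each containing $h$, of total defect $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The congruence holds because $k-1\equiv bh\pmod k$. If $y\le1$, the weight is less than $2k+bh\le n+k$. For $y\ge2$ we show that $y+x\le q$; the weight is then at most $(q+1)(k-1)<n+k$. If $k$ is odd, \eqref{eq:div} gives $y+x\le(k+1)/2\le q$. If $k$ is even, then $b\ge3$ and
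\[
 z-2(y+x)=y(b-2)-x\ge b-3\ge0.
\]
When the left side is positive, $y+x\le k/2-1\le q$. It vanishes only for $b=3$ and $y=x=2$. In that case $k\ge z=8$, so $y+x=4\le q$.

(2) Start with $\delta$ copies of $(h^b)$. Write $k=yb+x$ with $1\le x<b$. By (1), with $\ell=k-1$ and $z=k$, the multiset $((k-1)^{y+1},h^x)$ is a pattern, and its defect is $-y$. Together with $y$ copies of $(h^b)$, it uses $k$ entries $h$ and has total defect $0$. Take $(r-b\delta)/k$ such groups.
\end{proof}

We also note that, for every positive integer $q$ and every $h$ coprime to $k$,
\begin{equation}\label{eq:nobridge}
 h>q\quad\Longrightarrow\quad (qk-1)-(h-1)\notin\langle h,k\rangle.
\end{equation}
Indeed, a representation would give $(x+1)h=(q-a)k$ with $x,a\ge0$, so $h$ would divide the positive integer $q-a$.

\begin{proposition}\label{prop:coprime}
Let $X\subseteq[k-2]$ be nonempty. If $h=\max X$ is coprime to $k$ and $t(h)\le q$, then $X$ is balanced.
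\end{proposition}

\begin{proof}
Put $X'=X\setminus\{h\}$.

\step{The case $h\le q$}
Here $t\le q-1$, so $bh\le n-k$. Take $S_X$ copies of $(h^b)$. There are enough entries $h$, since Lemma~\ref{lem:count}(1) gives
\[
 bhS_X\le(n-k)\,\frac{n-h+1}{n-2h+2}\,D_h\le nD_h.
\]
The last inequality is equivalent to $k(h-1)\le n(k-h+1)$, which holds because $h\le q$. By \eqref{eq:unused}, the unused entries split into zero-sum blocks modulo $k$, each with at most $k$ entries. A block other than $(h^k)$ has weight less than $qk$, so adding one entry $k-1$ gives a pattern of defect $0$. Each block $(h^k)$ is handled by Lemma~\ref{lem:short}(2) with $\delta=0$.

\step{The case $t<q<h$}
Since $4\le h\le k-2$ and $\gcd(h,k)=1$, we have $k\ge7$. Hence $q\ge4$, $h\ge5$, and
\begin{equation}\label{eq:large}
 D_h\ge\binom{n-1}4\ge\frac{(3k)^4}{24}>3k^4.
\end{equation}
For $\ell\in X'$, apply Lemma~\ref{lem:two} to the residue $-1-\ell$. We obtain a multiset $(\ell^j,h^x)$ of weight congruent to $-1$, with $j\ge1$ and $j+x\le k/2+1$. Its weight is at most $(k/2+1)(k-2)<n+k$, so it is a pattern of defect $1$. Take $\lfloor H_\ell/j\rfloor$ copies of it. At most $k/2$ copies of $\ell$ remain. Thus the number $\nu$ of remaining entries from $X'$ is less than $k^2/2$.

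Let $N$ be the number of patterns chosen so far. By \eqref{eq:nobridge}, $j\ge2$ when $\ell=h-1$. Lemma~\ref{lem:cap} and \eqref{eq:large} therefore give
\[
 \delta_0:=S_X-N\ge D_h/6>k\nu.
\]
Let $r_0$ be $H_h$ minus the number of entries $h$ used so far. Comparing weights gives $hr_0\ge nS_X-nN-h\nu$. As $n\ge bh+k$, it follows that $r_0-b\delta_0\ge\delta_0-\nu$.

Place each of the $\nu$ remaining entries $\ell$ in its own pattern $(\ell,(k-1)^y,h^x)$, using Lemma~\ref{lem:short}(1) with $z\le k-1$. Let $\delta$ be $S_X$ minus the total defect, and let $r$ be $H_h$ minus the number of entries $h$ used. Each new pattern lowers $\delta$ by $1-y\le1$, and lowers $r-b\delta$ by $z-b\le k-1$. At the end,
\[
 \delta\ge\delta_0-\nu\ge0,\qquad r-b\delta\ge\delta_0-k\nu\ge0.
\]
By \eqref{eq:unused}, $hr\equiv-\delta$, that is, $r\equiv b\delta\pmod k$. Lemma~\ref{lem:short}(2) completes the family.

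\step{The case $t=q$}
Now $h>q$ and $n=bh$. We claim that $h\le2q-2$. This is clear if $k$ is odd. If $k$ is even, then $h\le k-3\le2q-1$. Equality throughout would give $2n=(h+1)(h+3)-2\equiv1\pmod h$, contrary to $h\mid n$. Also, if $\ell\in X'$ and $\ell\equiv k\pmod h$, then $h\ell\le h(k-h)\le k^2/4\le n$, where we used \eqref{eq:range} and $k\ge6$.

We may thus apply Lemma~\ref{lem:pair} to each $\ell\in X'$, with $f=h$, $p=k$, and $s=q$. Suppose that, altogether, $A$ of the resulting multisets contain $k-1$ and $N$ do not. The entries $k-1$ and $k$ have total weight $An$. Hence $h$ occurs $b(N-S_{X'})$ times. By \eqref{eq:nobridge}, Lemma~\ref{lem:cap} applies to the $N$ multisets without $k-1$, and gives $N\le S_X$.

Delete the entries $k$ and add $S_X-N$ copies of $(h^b)$. The total defect is $S_X$, and $h$ occurs $bD_h=H_h$ times.
\end{proof}

It remains to treat the case left out of Proposition~\ref{prop:noncoprime}, in which the bridge patterns use every copy of $k-2$.

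\begin{proposition}\label{prop:boundary}
If $X\subseteq[k-2]$ is accepted and $\max X=k-2=2q$, then $X$ is balanced.
\end{proposition}

\begin{proof}
The assumption $q\ge\kappa(k)$ forces $k\ge10$ and $q\ge4$. Write $e=k-2$. The first peeled pair is $\{k-3,e\}$, after which $m=2$. Since $H_e=qH_{k-3}$, this pair is balanced by $H_{k-3}$ copies of the bridge pattern $(k-3,e^q)$. Every later pair is balanced by Proposition~\ref{prop:noncoprime}.

We may therefore assume that the final set $R$ is nonempty. Its largest element $h$ is odd, and $h\le k-5$. If $h=q$, then $\gcd(h,k)=1$, and $R$ is balanced by Proposition~\ref{prop:coprime}. Assume that $h\ne q$. We balance $R\cup\{k-3,e\}$.

\step{An initial family}
For each $\ell\in R$, take $H_\ell$ copies of
\[
 (\ell,e^{(\ell+1)/2})\quad\text{if $\ell$ is odd},\qquad
 (\ell,e^{\ell/2},k-1)\quad\text{if $\ell$ is even}.
\]
The weights are $k(\ell+1)/2-1$ and $k(\ell/2+1)-1$, so these are patterns. Let $S_R+Y$ be their total defect, let $Z$ be the number of entries $e$ in them, and put $\Gamma=(k+1)Y-2Z$. By \eqref{eq:defect}, $Y\equiv2Z\pmod k$. Thus $Y$ is even and $k\mid\Gamma$.

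We have $n=k^2/2-k-1$, so $H_h\ge kD_h/2$ and $\Delta_h\le\frac{k-6}{n-2k+12}D_h<2D_h/k$. Consequently,
\begin{align*}
 \Gamma&=\sum_{\ell\in R\text{ odd}}(k-\ell)H_\ell-\sum_{\ell\in R\text{ even}}\ell H_\ell-(k+1)S_R\\
 &\ge5H_h-(k+1)D_h-(n+k+1)\Delta_h\ge\bigl(\tfrac52k-2k-1\bigr)D_h>0.
\end{align*}

\step{Merging}
Two copies of $(h,e^{(h+1)/2})$ may be replaced by one copy of $(h^2,e^x,k-1)$, where $x=h$ if $h<q$ and $x=h-q-1$ if $h>q$. The new multiset has weight $k(h+1)-1$ or $k(h-q+1)-1$, respectively, so it is a pattern. A merge lowers $Y$ by $2$, and lowers $\Gamma$ by $2k$ or by $k$.

Once no further merge is possible, the total defect is at most $1+\sum_{\ell\in R\cap[h-2]}H_\ell\le S_R$, by Lemma~\ref{lem:count}. Then $Y\le0$ and $\Gamma\le0$. We can therefore stop at a point where $\Gamma\in\{0,k\}$.

Put $y_1=\Gamma/k$ and $y_2=Y/2-y_1$. Since $(k+1)Y\ge\Gamma$ and $Y$ is even, $y_2$ is a nonnegative integer. By the definition of $\Gamma$,
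\[
 Y=2y_1+2y_2,\qquad Z=(q+2)y_1+(2q+3)y_2.
\]

\step{Exchanging bridges}
Replace $2y_1+3y_2$ of the bridge patterns by
\[
 y_1\text{ copies of }(k-1,(k-3)^2,e^{q-2})\qquad\text{and}\qquad y_2\text{ copies of }((k-3)^3,e^{q-3}).
\]
These have weights $n$ and $n-k$. There are enough bridge patterns, because
\[
 2y_1+3y_2\le\tfrac32Y\le\tfrac32\sum_{i\le k-5}H_i<\tfrac92D_{k-4}\le H_{k-3}
\]
by Lemma~\ref{lem:count}(4) and \eqref{eq:third}. The exchange preserves the number of entries $k-3$, frees exactly $Z$ entries $e$, and lowers the total defect by $Y$. Together with the merged family, this balances $R\cup\{k-3,e\}$.
\end{proof}

\subsection{Factorability implies admissibility}

In this subsection the standing assumption $q\ge\kappa(k)$ is dropped.

\begin{theorem}\label{thm:nec}
If $n>2k$ and $\Layers nL$ is $1$-factorable, then $(n,L)$ is admissible.
\end{theorem}

\begin{proof}
Fix a $1$-factorization, and put $L'=L\setminus\{k\}$.

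\step{Other residue classes}
Suppose that $n\equiv r\pmod k$ with $1\le r\le k-2$. Each factor has at least two edges of size less than $k$, or exactly one, which then has size $r$. Hence $\sum_{i\in L'}H_i+H_r\ge2S_L$, and Lemma~\ref{lem:count}(3) gives $H_r>D_k$. But $n\ge2k+r\ge3r+4$, so
\[
 \frac{D_k}{H_r}\ge\frac{D_{r+2}}{H_r}=\frac{(n-r)(n-r-1)}{n(r+1)}>1,
\]
a contradiction.

\step{The class $-1$: peeling}
Let $n=qk-1$, so $q\ge3$. Every factor has an edge of size less than $k$. If $k-1\notin L$, this gives $S_L\le\sum_{i\in L'}H_i\le S_{L'}+\Delta_k<S_L$. Hence $k-1\in L$. Put $M=L\setminus\{k-1,k\}$. Since $S_L=S_M+H_{k-1}$, at least $S_M$ factors have no $(k-1)$-edge. Call them \emph{defective}.

Suppose that the algorithm rejects at the state $(R,C,m)$. Put $h=\max R$ and $T=R\setminus\{h\}\subseteq[h-2]$. The number $\gcd(m,h)>1$ divides every member of $C\cup\{h,k\}$ but does not divide $n$. So every defective factor has an edge with size in $B\cup T$. By \eqref{eq:bridge} and Lemma~\ref{lem:count}, the number of such edges is at most $S_{B\cup C}+S_T+\Delta_h<S_M$, a contradiction.

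\step{The class $-1$: the semigroup condition}
Suppose that $h=\max M$ is coprime to $k$ and $n\notin\langle h,k\rangle$. Then $q<t(h)\le h$. Put
\[
 E=\{i\in[h-1]:n-i\in\langle h,k\rangle\}.
\]
Each defective factor has at least two edges of size less than $h$, or exactly one, whose size then lies in $E$. Therefore $\sum_{i\in M\setminus\{h\}}H_i+\sum_{i\in E}H_i\ge2S_M$. Lemma~\ref{lem:count}(3) gives $\sum_{i\in E}H_i>D_h$, so $E\ne\varnothing$. With $a=\max E$, part (4) of that lemma gives $3D_{a+1}>D_h$.

By \eqref{eq:nobridge}, $a\le h-2$. If $a\le h-3$, then $D_{a+1}\le D_{h-2}\le D_h/4$, because $n\ge3h$. If $a=h-2$, then $n+2=qk+1$ is a sum of terms equal to $h$ or $k$, and there are at least $q+1\ge4$ terms. Hence $n+2\ge4h$ and $D_{h-1}\le D_h/3$. Both cases contradict $3D_{a+1}>D_h$. This proves (B).

\step{The class $0$}
Let $n=qk$, so $q\ge3$. Suppose that $L'\ne\varnothing$ and that $h=\max L'$ satisfies $\lcm(h,k)>n$. Then every factor with an $h$-edge also has a smaller edge. The edges of size at most $h$ through a fixed vertex lie in $S_{L'}$ different factors. Thus $S_{L'}\le\sum_{i\in L'\setminus\{h\}}H_i$. By Lemma~\ref{lem:count}(2) and (4), this forces $h-1\in L$.

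Assume that $h\nmid n+1$. As $n$ is not a common multiple of $h$ and $k$, the residue $r$ of $n$ modulo $h$ lies in $[h-2]$. Define
\[
 z_r=0,\qquad z_i=k\quad(i\in[h-2]\setminus\{r\}),\qquad
 z_{h-1}=\begin{cases}k&\text{if }h\mid n+1-k,\\ 3k/2&\text{otherwise.}\end{cases}
\]
We claim that a factor with $\lambda_i$ edges of size $i$ satisfies
\begin{equation}\label{eq:cert}
 h\lambda_h\le\sum_{i<h}(n-i-z_i)\lambda_i.
\end{equation}
If it has no edge smaller than $h$, both sides vanish. If it has exactly one, of size $i$, then $h\lambda_h=n-i-k\lambda_k$. Here $\lambda_k=0$ forces $i=r$, and $\lambda_k=1$ with $i=h-1$ forces $h\mid n+1-k$. Thus $k\lambda_k\ge z_i$, as needed. If it has at least two, then $\sum_{i<h}(n-z_i)\lambda_i\ge2(n-3k/2)\ge n$, which also gives \eqref{eq:cert}.

Sum \eqref{eq:cert} over all factors. The coefficients on the right are positive, so we may extend the sum to all $i\in[h-1]$. Using $(n-i)H_i=(i+1)H_{i+1}$, we obtain $\sum_{i<h}(z_i-i)H_i\le0$. Only the term $i=r$ is negative, and hence
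\[
 (z_{h-1}-h+1)H_{h-1}\le rH_r.
\]
If $z_{h-1}=k$, then $r\equiv k-1\pmod h$, so $r\le k-1-h$, and this inequality is false. If $z_{h-1}=3k/2$, its left side exceeds $kH_{h-1}/2$, while $r<k$ and $H_r\le H_{h-2}\le H_{h-1}/2$. Both cases are impossible, so $h\mid n+1$, and (A) holds.
\end{proof}

\subsection{Completion of the main theorem and proofs of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (A), part (i) is Theorem~\ref{thm:A}. Under (B), the set $M$ is empty or is balanced by one of Propositions~\ref{prop:noncoprime}, \ref{prop:coprime}, and~\ref{prop:boundary}, so Lemma~\ref{lem:complete}(2) applies. Part (ii) is Theorem~\ref{thm:nec}.

For (iii), put $q=\kappa(k)-1$ and $n=qk-1$, and note that $H_k=(q-1)H_{k-1}$. Each of the following sets satisfies (B).

If $k\ge7$ is odd, then $q=(k-1)/2$. Take $L=\{q,k-1,k\}$, for which $t(q)=1$. Reduction modulo $q$ shows that every type has exactly $q-1$ entries $k$. A $1$-factorization would give $H_k=(q-1)S_L>(q-1)H_{k-1}$, which is false.

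If $k=8$, then $n=23$. Take $L=\{5,7,8\}$, for which $t(5)=2$. The only types are $(7,8^2)$ and $(5^3,8)$. A $1$-factorization would give $H_8=2H_7+H_5/3$, whereas $H_8=2H_7$.

If $k\ge10$ is even, take $L=\{k-3,k-2,k-1,k\}$. In a $1$-factorization, at least $S_M=H_{k-3}$ factors have no $(k-1)$-edge. Since $n$ is odd, each of them has a $(k-3)$-edge, and hence exactly one. Such a factor gives $qk=(x+1)(k-2)+ak$ with $x,a\ge0$. Thus $qk\ge\lcm(k-2,k)=(q+1)k$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
For $q\ge Q(k)$, the last requirement in (B) is automatic, so Theorem~\ref{thm:main} gives the first assertion. Let $k\ge7$ and $q=Q(k)-1\ge3$. If $Q(k)=\kappa(k)$, use the examples just given. Otherwise $Q(k)=t(h)$ for some $h$. Then the algorithm accepts $\{h\}$, but $L=\{h,k-1,k\}$ violates (B), so Theorem~\ref{thm:main}(ii) applies.

For the estimates, recall that $t(h)=(bh+1)/k$, where $b\in[k-1]$ is determined by $bh\equiv-1\pmod k$. The positive integers $a=k-h$ and $a'=k-b$ satisfy $aa'\equiv-1\pmod k$, so $aa'\ge k-1$. Therefore
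\[
 bh=(k-a)(k-a')\le\bigl(k-\sqrt{aa'}\bigr)^2\le\bigl(k-\sqrt{k-1}\bigr)^2,
\]
that is, $t(h)\le k+1-2\sqrt{k-1}$. If $k=a^2+1$, equality holds for $h=b=k-a$. The inequality $\kappa(k)\le k+1-2\sqrt{k-1}$ for $k\ge12$ follows by squaring.

Khan and Shparlinski \cite[Theorem~4]{KS} proved that, for all large $k$, there are integers $1\le x<y<k$ with $xy\equiv1\pmod k$ and $y-x\ge k-k^{3/4+o(1)}$. Here $x\ge2$. Taking $h=k-x$ and $b=y$ gives $t(h)>y-x$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HHM}]
By Theorem~\ref{thm:main}(ii), we need only consider $n\in\{qk-1,qk\}$. Then $q\ge\max\{3,k-1\}\ge\kappa(k)$. If $n=qk$, then $\lcm(h,k)\le n$ for all $h<k$. If $n=qk-1$, then $t(h)\le q$ for all $h\le k-2$ coprime to $k$. So admissibility reduces to the stated condition. For $k\ge5$, we have $k(k-2)>2k$, and the pair $(k(k-2),\{k-1,k\})$ violates (A).
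\end{proof}

\subsection{Hardness below the quadratic range}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given positive integers $a_1<\dots<a_r$ and $T$ in binary, it is NP-complete to decide whether $T=\sum_ia_ix_i$ has a solution in nonnegative integers \cite[Chapter~15]{PS}. Put $K=a_r$, and fix an integer $E\ge\max\{2,2/\varepsilon\}$. Let $\ell$ be the least integer with $\ell\ge3(KT)^E$ and $K\mid\ell+T$. Define
\[
 G=\ell+1,\qquad L=\{\ell,Ga_1,\dots,Ga_r\},\qquad k=GK,\qquad n=G(\ell+T).
\]
These numbers are computable in polynomial time. We have $k\mid n$, $n\ge3Kk$, and $n\ge G^2=k^2/K^2\ge k^{2-\varepsilon}$.

Suppose that $\Layers nL$ is $1$-factorable. In a factor with an $\ell$-edge, the number of $\ell$-edges is a multiple of $G$, since $\gcd(\ell,G)=1$. As $2G\ell>n$, this number is exactly $G$. The other edges of the factor give a representation of $T$.

Conversely, let $T=\sum_ia_ix_i$. Since $G\mid nD_\ell=\ell H_\ell$, we have $G\mid H_\ell$. Take $H_\ell/G$ copies of the pattern with $G$ entries $\ell$ and $x_i$ entries $Ga_i$ for each $i<r$. They use $Ga_i$ at most $TH_\ell/G\le H_\ell\le H_{Ga_i}$ times. The unused entries from $L\setminus\{k\}$ are multiples of $G$, and their total weight is divisible by $k$. By Lemma~\ref{lem:zero}, they split into zero-sum blocks modulo $k$ with at most $K$ entries each. Every block has weight at most $Kk\le n$, so Lemma~\ref{lem:complete}(1) gives a $1$-factorization.
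\end{proof}

\begin{thebibliography}{9}

\bibitem{Baranyai}
Zs.~Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, Vol.~I, North-Holland, 1975, 91--108.

\bibitem{BJ}
C.~Berge and E.~L.~Johnson, Coloring the edges of a hypergraph and linear programming techniques, \emph{Ann. Discrete Math.} \textbf{1} (1977), 65--78.

\bibitem{BT}
A.~E.~Brouwer and R.~Tijdeman, On the edge-colouring problem for unions of complete uniform hypergraphs, \emph{Discrete Math.} \textbf{34} (1981), 241--260.

\bibitem{GL}
G.~Gao and M.~Li, On non-uniform Baranyai factorizations, arXiv:2610.24695, 2026.

\bibitem{HHM}
J.~He, H.~Huang, and J.~Ma, A non-uniform extension of Baranyai's theorem, arXiv:2207.00277.

\bibitem{KS}
M.~R.~Khan and I.~E.~Shparlinski, On the maximal difference between an element and its inverse modulo $n$, \emph{Period. Math. Hungar.} \textbf{47} (2003), 111--117.

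\bibitem{Lewin}
M.~Lewin, A bound for a solution of a linear Diophantine problem, \emph{J. London Math. Soc.} (2) \textbf{6} (1972), 61--69.

\bibitem{PS}
C.~H.~Papadimitriou and K.~Steiglitz, \emph{Combinatorial Optimization: Algorithms and Complexity}, Prentice-Hall, 1982.

\end{thebibliography}

\end{document}
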